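\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{remarks}[subsubsection]{Remarks}
\numberwithin{equation}{subsection}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\naive}{\mathrm{naive}}
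\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title[Ramified unitary local models]{A short proof of the moduli description of ramified unitary local models of signature $(n-1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Luo's theorem that, in signature $(n-1,1)$ and residue characteristic different from $2$, Smithling's strengthened spin condition cuts out the ramified unitary local model at every parahoric level.
We show that the tangent cone of the moduli scheme at its worst point is a quotient of a toric domain, and then compare dimensions.
The same argument handles all levels and residue characteristics. It does not use topological flatness, the coherence conjecture, Frobenius splitting, or any previously known case.
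As a consequence, we recover the normality and the Cohen--Macaulay property of these models.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A local model is a projective scheme, built from lattices, which has the same singularities as an integral model of a Shimura variety.
For PEL data, Rapoport and Zink \cite{RZ} proposed a moduli problem for it.
Pappas \cite{Pa00} found that this moduli problem need not be flat when the group is unitary and ramified.
Taking the closure of the generic fiber restores flatness but loses the functor of points.
One therefore looks for additional conditions which describe the closure.

\subsection{Ramified unitary local model}
Let $F/F_0$ be a ramified quadratic extension of complete discretely valued fields, with perfect residue field $k$ of characteristic $\neq2$; characteristic $0$ is allowed.
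Fix $n\geq3$, put $m=\lfloor n/2\rfloor$, and let $I\subset\{0,\dots,m\}$ be nonempty.
The signature is always $(n-1,1)$.
We consider the closed immersions
\begin{equation}\label{intro:chain}
M_I^\loc\subset M_I\subset M_I'.
\end{equation}
Here $M_I^\loc$ is the closure of the generic fiber in the Rapoport--Zink model $M_I^\naive$.
The scheme $M_I\subset M_I^\naive$ is defined by the wedge condition of Pappas \cite{Pa00}, the spin condition of Pappas and Rapoport \cite{PR09}, and the strengthened spin condition of Smithling \cite{Sm15}.
The scheme $M_I'$ is obtained from $M_I$ by dropping the Kottwitz, wedge and spin conditions; see \S\ref{moduli}.

Smithling conjectured that $M_I^\loc=M_I$ in every signature.
In signature $(n-1,1)$, the case $I=\{0\}$ follows from \cite{Pa00}.
The case $I=\{m\}$ is due to Smithling \cite{Sm15} for odd $n$ and to Rapoport, Smithling and Zhang \cite{RSZ17} for even $n$.
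Yu \cite{Yu19} treated $I=\{m-1,m\}$ for even $n$.
Luo \cite[Theorem 1.2.1 and Corollary 5.2.3]{Luo24} then settled all levels.
Our purpose is to give a short proof of his theorem.

\begin{theorem}[Luo]\label{main}
For every nonempty $I\subset\{0,\dots,m\}$, we have $M_I^\loc=M_I=M_I'$.
In particular, the strengthened spin model of signature $(n-1,1)$ is flat over $\CO_F$.
\end{theorem}

In \cite{Luo24} one also assumes that $m-1\in I$ implies $m\in I$ when $n$ is even. We will not need this.

Luo's proof computes a basis of the module occurring in the strengthened spin condition, and derives equations for the special fiber when $I$ is a strongly non-special vertex.
These equations are shown to define a reduced scheme by means of Conca's theorems on symmetric determinantal rings.
The other vertices are supplied by the works above.
Arbitrary $I$ is then reached through topological flatness \cite{Sm11,Sm14}, the coherence conjecture \cite{Zhu14}, and Frobenius splitting in affine flag varieties, with a further argument in residue characteristic $0$.

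We know of no other proof of the theorem.
Among recent related works, \cite{Luo26} treats more general signatures at self-dual level.
The paper \cite{LRVW} gives moduli descriptions of v-sheaf local models for general groups, which yield topological flatness but leave the scheme structure aside.

\subsection{The tangent cone at the worst point}
We deduce Theorem \ref{main} from a description of a single tangent cone.
We write $(a,b]$ for the set of integers $c$ with $a<c\leq b$.

\begin{definition}\label{def:T}
Put $\kappa=\max I$ if $n/2\notin I$, and $\kappa=m-1$ if $n/2\in I$.
Let $J=(-\kappa,n-\kappa]$. For $i\in I$, define subsets $A_i\subset B_i$ of $J$ by
\[
\begin{aligned}
A_i&=(i,n-\kappa],& B_i&=(-i,n-\kappa]&&\text{if }2i<n,\\
A_i&=\{m\},& B_i&=J&&\text{if }2i=n.
\end{aligned}
\]
Inside the polynomial ring in the $n$ variables $u_a$, $a\in J$, let
\[
T_I=k[\,u_au_b\mid (a,b)\in A_i\times B_i\text{ for some }i\in I\,].
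\]
We grade $T_I$ by placing these generators in degree $1$.
\end{definition}

\begin{theorem}\label{cone}
Let $*\in M_I^\loc(k)$ be the worst point \textup(see \S\ref{charts}\textup).
The schemes $M_I^\loc$ and $M_I'$ have the same local ring at $*$, and its associated graded ring is isomorphic to $T_I$.
\end{theorem}

The proof of the two theorems has three steps.
\begin{enumerate}
\item The strengthened spin condition forces every linear relation among Pl\"ucker coordinates which holds on the generic fiber.
That fiber is $\mathbb P^{n-1}_F$, and the relations we need can be read off from one formula.
\item Working modulo the square of the maximal ideal at $*$ makes the remaining axioms linear.
An exchange argument with $2$-minors then gives a surjection from $T_I$ onto the associated graded ring.
Since $T_I$ is a domain of dimension at most $n$, Theorem \ref{cone} follows.
\item By Borel's fixed point theorem, if $M_I^\loc$ and $M_I'$ differ somewhere, then they differ at $*$.
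\end{enumerate}
Beyond the definitions and the inclusions \eqref{intro:chain}, we use only textbook facts on dimension theory and algebraic groups.

\begin{remarks}
Several ingredients have precedents.
\begin{enumerate}
\item Restricting to a neighborhood of the worst point is a standard method, usually justified by means of Schubert cells; see \cite{Go01,PR09,Sm15,Luo24}.
\item The dimension count in Lemma \ref{span} is implicit in the bases of \cite[\S4.2]{Sm15}.
Luo, Rapoport and Zhang \cite[Lemma 7.1.1]{LRZ} use a similar statement on spanning by pure tensors to compare strengthened spin conditions in different dimensions.
Luo \cite[\S8]{Luo24} points out that equations may be checked on the generic fiber once flatness is known. Here we do so in order to prove flatness.
\item For a strongly non-special vertex, Theorem \ref{cone} can be read off from the chart in \cite[Theorem 1.3.4]{Luo24}, which suggested our approach.
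The blow-up of the worst point at maximal level is studied in \cite{HLS}.
\item The rings $T_I$ are symmetric ladder determinantal rings of $2$-minors; see \cite{Co94,CNPY}.
Their quadratic presentation and normality are known. We include the short arguments that we need.
\end{enumerate}
\end{remarks}

\subsection{The structure of the paper}
Section \ref{moduli} recalls the moduli problems and carries out step (i).
Section \ref{equ} collects relations in the local ring at the worst point.
Section \ref{local} proves Theorem \ref{cone}, and Section \ref{global} proves Theorem \ref{main}.
Section \ref{cons}, which is not needed for these proofs, deduces normality and the Cohen--Macaulay property.

\section{The moduli problems}\label{moduli}
The definitions in this section are those of \cite[\S2]{Sm15} and \cite[\S2]{Luo24}.

\subsection{Basic setup}
Choose a uniformizer $\pi$ of $F$ with $\bar\pi=-\pi$. For $a\in\BZ$, put $a^\vee=n+1-a$.
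On $F^n$, with standard basis $e_1,\dots,e_n$, consider the bilinear form $\beta(v,w)=\sum_{a=1}^nv_aw_{a^\vee}$ and the split hermitian form $\phi(v,w)=\beta(\bar v,w)$.
The associated alternating and symmetric $F_0$-bilinear forms are
\[
\langle v,w\rangle=\tfrac12\tr_{F/F_0}\bigl(\pi^{-1}\phi(v,w)\bigr),
\qquad
(v,w)=\tfrac12\tr_{F/F_0}\phi(v,w)=\langle v,\pi w\rangle.
\]
Extend the basis vectors $e_a$, and the coordinates $x_a$ of any $x\in F^n$, to all $a\in\BZ$ by
\[
e_{a+n}=\pi^{-1}e_a,\qquad x_{a+n}=\pi x_a.
\]
Then $x=\sum_{a\in(i,i+n]}x_ae_a$ for all $i$, and $\beta(x,e_a)=x_{a^\vee}$ for all $a$.
Define signs $\ve_a$ by $\bar e_a=\ve_ae_a$.
Thus $\ve_a=1$ for $a\in(0,n]$, and in general $\ve_{a+n}=-\ve_a$ and $\ve_{a^\vee}=\ve_a$.
The standard lattices are
\[
\Lambda_i=\bigoplus_{a\in(i,i+n]}\CO_Fe_a=\bigoplus_{a\in(i-n,i+n]}\CO_{F_0}e_a .
\]
For an $\CO_F$-algebra $R$, write $\Lambda_{i,R}=\Lambda_i\otimes_{\CO_{F_0}}R$.

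Let $V=F^n\otimes_{F_0}F$, with scalars acting on the second factor. We identify
\[
V=F^n\oplus F^n,\qquad v\otimes\lambda\longmapsto(\lambda v,\lambda\bar v).
\]
The summands are the eigenspaces $V_\pi$ and $V_{-\pi}$ of $\pi\otimes1$, in this order. The symmetric form becomes
\begin{equation}\label{form}
\bigl((v,v'),(w,w')\bigr)=\tfrac12\bigl(\beta(v',w)+\beta(v,w')\bigr).
\end{equation}

\subsection{Naive model and local model}
An $R$-point of the projective $\CO_F$-scheme $M_I^\naive$ is a family $(\CF_i\subset\Lambda_{i,R})_{i\in\pm I+n\BZ}$ with the following properties.
\begin{itemize}[leftmargin=3.5em]
\item[\texttt{LM1.}] Each $\CF_i$ is a direct summand of rank $n$, stable under $\pi\otimes1$.
\item[\texttt{LM2.}] For $i<j$, the image of $\CF_i$ in $\Lambda_{j,R}$ lies in $\CF_j$.
\item[\texttt{LM3.}] The isomorphism $\pi\otimes1\colon\Lambda_{i,R}\to\Lambda_{i-n,R}$ takes $\CF_i$ onto $\CF_{i-n}$.
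\item[\texttt{LM4.}] $\CF_{-i}$ is the annihilator of $\CF_i$ under the perfect pairing $\langle\,,\,\rangle\colon\Lambda_{i,R}\times\Lambda_{-i,R}\to R$.
\item[\texttt{LM5.}] (Kottwitz condition) The characteristic polynomial of $\pi\otimes1$ on $\CF_i$ is $(T-\pi)(T+\pi)^{n-1}$.
\end{itemize}
By \texttt{LM3} and \texttt{LM4}, the $\CF_i$ with $i\in I$ determine the family.
For $i\in I$ we have $i-n\leq-i$. Hence $(\,,\,)$ is integral on $\Lambda_i$, and \texttt{LM2}--\texttt{LM4} give
\begin{equation}\label{isotropic}
(\CF_i,\CF_i)=0\qquad(i\in I).
\end{equation}

Over $F$, all the $\CF_i$ coincide and split along $V_\pi\oplus V_{-\pi}$.
This identifies the generic fiber of $M_I^\naive$ with $\mathbb P_F^{n-1}$: a nonzero $x\in F^n$ corresponds to
\[
\CF(x)=Fx\oplus x^\perp\subset V,
\]
where $x^\perp$ is taken with respect to $\beta$.
The \emph{local model} $M_I^\loc$ is the scheme-theoretic closure of this generic fiber in $M_I^\naive$.
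It is integral and flat over $\CO_F$.
By the dimension formula \cite[Theorem 15.6]{Mat}, its local rings at closed points of the special fiber have dimension $n$.

\subsection{Strengthened spin condition}
Let $W=\bigwedge^n_FV$. Call a basis $g_1,\dots,g_{2n}$ of $V$ \emph{split} if $(g_a,g_b)=\delta_{a,2n+1-b}$.
For an $n$-element subset $S\subset(0,2n]$, let $g_S\in W$ be the wedge product of the $g_a$, $a\in S$, in increasing order.
Let $S^\perp$ be the complement of $2n+1-S$ in $(0,2n]$.
Let $\sigma_S$ be the permutation which lists $S$ and then its complement, each in increasing order.
The involution
\begin{equation}\label{involution}
g_S\longmapsto\sgn(\sigma_S)\,g_{S^\perp}
\end{equation}
decomposes $W$ into two eigenspaces, which up to order do not depend on the split basis.
They are labeled $W_1$ and $W_{-1}$ as in \cite[\S2.3]{Sm15}. Put
\[
W^{n-1,1}=\textstyle\bigwedge^{n-1}V_{-\pi}\otimes V_\pi,\qquad
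W^{n-1,1}_{-1}=W^{n-1,1}\cap W_{-1},\qquad
W(\Lambda_i)=\bigwedge^n\Lambda_{i,\CO_F}.
\]
The \emph{strengthened spin condition} is the following.
\begin{itemize}[leftmargin=3.5em]
\item[\texttt{LM8.}] For each $i$, the line $\bigwedge^n\CF_i$ lies in the image of
$\bigl(W^{n-1,1}_{-1}\cap W(\Lambda_i)\bigr)\otimes_{\CO_F}R$ in $W(\Lambda_i)\otimes_{\CO_F}R$.
\end{itemize}

Let $M_I'$ be the closed subscheme of $\prod_{i\in I}\Gr(n,\Lambda_{i,\CO_F})$ defined by \texttt{LM1}--\texttt{LM4} and \texttt{LM8}.
Smithling's scheme $M_I\subset M_I'$ is defined by also imposing \texttt{LM5} and the wedge and spin conditions \texttt{LM6} and \texttt{LM7}, whose statements we do not need.
All these conditions are closed and hold on the generic fiber of $M_I^\naive$ \cite[\S2.5]{Sm15}. This gives the inclusions \eqref{intro:chain}.

\begin{lemma}\label{span}
Let $\Omega\subset F^n\setminus\{0\}$ be a nonempty Zariski open subset.
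The lines $\bigwedge^n\CF(x)$, $x\in\Omega$, span $W^{n-1,1}_{-1}$.
\end{lemma}

\begin{proof}
These lines lie in $W^{n-1,1}_{-1}$, because \texttt{LM8} holds on the generic fiber.
The form $\beta$ and a volume form identify $\bigwedge^{n-1}V_{-\pi}$ with $F^n$.
Then $W^{n-1,1}=F^n\otimes F^n$, and $\bigwedge^n\CF(x)$ is generated by $x\otimes x$.
No nonzero quadratic form vanishes on $\Omega$, so the lines span a space of dimension $n(n+1)/2$.

Now choose a split basis with $g_1,\dots,g_n\in V_{-\pi}$ and $g_{n+1},\dots,g_{2n}\in V_\pi$.
The space $W^{n-1,1}$ has the basis $g_{S(a,b)}$, where $a,b\in(0,n]$ and
\[
S(a,b)=\bigl((0,n]\setminus\{a\}\bigr)\cup\{2n+1-b\}.
\]
Since $S(a,b)^\perp=S(b,a)$, a vector of $W^{n-1,1}$ in a given eigenspace of \eqref{involution} is determined by its coefficients with $a\leq b$.
Hence $\dim W^{n-1,1}_{-1}\leq n(n+1)/2$.
\end{proof}

\begin{corollary}\label{principle}
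Let $i\in I$, and let $\ell\colon W(\Lambda_i)\to\CO_F$ be a linear form.
If $\ell$ vanishes on $\bigwedge^n\CF(x)$ for all $x$ in a nonempty Zariski open set, then it vanishes on $\bigwedge^n\CF_i$ for every $R$-point of $M_I'$.
\end{corollary}

\begin{proof}
By Lemma \ref{span}, $\ell$ vanishes on $W^{n-1,1}_{-1}\cap W(\Lambda_i)$. Apply \texttt{LM8}.
\end{proof}

Suppose that $\CF_i$ is the column span of $\binom{1}{Y}$ in some $\CO_F$-basis of $\Lambda_{i,\CO_F}$.
Up to sign, its Pl\"ucker coordinates are the minors of $Y$ of all sizes, including the empty minor $1$.
The corollary then says that \emph{an $\CO_F$-linear relation among the minors of $Y$ holds on $M_I'$ as soon as it holds for a general $\CF(x)$}.

\section{Equations at the worst point}\label{equ}

\subsection{Affine chart of the worst point}\label{charts}
For $a,b\in\BZ$, define vectors of $V$ by
\[
\bfe_a=e_a\otimes1=(e_a,\ve_ae_a),\qquad \bff_b=(0,-2e_{1-b}).
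\]
They satisfy
\begin{equation}\label{shift}
\bfe_a=\pi\bfe_{a+n}-\ve_a\bff_{1-a},\qquad \bff_{b+n}=\pi\bff_b.
\end{equation}
Hence $\Lambda_{i,\CO_F}$ has the basis
\begin{equation}\label{basis}
\bfe_a\quad\bigl(a\in(i,i+n]\bigr),\qquad \bff_b\quad\bigl(b\in(-i,n-i]\bigr).
\end{equation}

Let $i\in I$. We express $\CF(x)$ in this basis.
A vector $(v,v')$ lies in $\CF(x)$ if and only if $v\in Fx$ and the linear form $\ell_x(v,v')=\beta(x,v')$ vanishes on it.
The vector $\bfx_i=\sum_{a\in(i,i+n]}x_a\bfe_a$ has first component $x$, and
\[
\ell_x(\bff_b)=-2\pi x_b,\qquad
\ell_x(\bfx_i)=\sum_{a\in(i,i+n]}\ve_ax_ax_{a^\vee}=\sum_{a\in(i,n-i]}x_ax_{a^\vee}=:q_i(x).
\]
Here the terms with $a\in(n-i,n]$ cancel those with $a\in(n,n+i]$.

If $2i<n$, then $q_i$ is a nonzero quadratic form, and for $q_i(x)\neq0$ the space $\CF(x)$ has the basis
\begin{equation}\label{generic}
\bff_b+\sum_{a\in(i,i+n]}\frac{2\pi x_ax_b}{q_i(x)}\,\bfe_a\qquad\bigl(b\in(-i,n-i]\bigr).
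\end{equation}
If $2i=n$, then $q_i=0$, so $\bfx_m\in\CF(x)$. For $x_{1-m}\neq0$ the space $\CF(x)$ has the basis
\begin{equation}\label{generic-mod}
\bff_b-\frac{x_b}{x_{1-m}}\,\bff_{1-m}\quad\bigl(b\in(1-m,m]\bigr),\qquad
\frac{\bfx_m}{x_{m+1}}=\bfe_{m+1}+\sum_{b\in(1-m,m]}\frac{x_b}{x_{1-m}}\,\bfe_{b+n}.
\end{equation}

Accordingly, we use the standard affine chart of $\Gr(n,\Lambda_{i,\CO_F})$, relative to \eqref{basis}, whose origin is as follows.
If $2i<n$, it is the span of the $\bff_b$. If $2i=n$, we replace $\bff_{1-m}$ in this span by $\bfe_{m+1}$.
The \emph{worst point} $*$ is the origin of the special fiber of the product of these charts. Its components are
\begin{equation}\label{worst}
\CF_i^*=
\begin{cases}
\Span_k(e_{i-n+1},\dots,e_{i-1},e_i)&\text{if }2i<n,\\
\Span_k(e_{i-n+1},\dots,e_{i-1},e_{i+1})&\text{if }2i=n.
\end{cases}
\end{equation}
(For $2i=n$ this differs from the usage in \cite{Luo24}, where the name refers to $(\pi\otimes1)\Lambda_{m,k}$, a point outside the local model.)

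\begin{lemma}
The point $*$ lies in $M_I^\loc$.
\end{lemma}

\begin{proof}
Take $x=e_{m+1}+e_{n-m}$. Then $x_a\in\CO_F$ for $a>m+1-n$.
If $2i<n$, then $-i\geq m+1-n$ and $q_i(x)\in\{2,4\}$. If $n=2m$, then $x_{1-m}=\pi^{-1}$.
So all the chart coordinates in \eqref{generic} and \eqref{generic-mod} lie in $\pi\CO_F$, and $\CF(x)$ specializes to $*$.
\end{proof}

Let $(\CR,\fm)$ be the local ring of $M_I'$ at $*$, and let $(\CF_i)$ be the universal family over $\CR$.

\subsection{Relations from the strengthened spin condition}
Let $i\in I$ with $2i<n$. Then $\CF_i$ has a basis
\begin{equation}\label{universal}
\bfv_b^i=\bff_b+\sum_{a\in(i,i+n]}y^i_{ab}\,\bfe_a\qquad\bigl(b\in(-i,n-i]\bigr)
\end{equation}
with $y^i_{ab}\in\fm$. Extend the notation to all $a>i$ and $b>-i$ by
\[
y^i_{a+n,b}=y^i_{a,b+n}=\pi y^i_{ab}.
\]
Formula \eqref{universal} then defines an element $\bfv^i_b\in\CF_i$ for every $b>-i$.

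\begin{proposition}
For $i\in I$ with $2i<n$, the following hold in $\CR$ whenever all terms are defined:
\begin{gather}
y^i_{ab}=y^i_{ba},\qquad y^i_{a+n,b}=y^i_{b+n,a},\label{sym}\\
y^i_{ab}\,y^i_{cd}=y^i_{cb}\,y^i_{ad},\label{minor}\\
\textstyle\sum_{a\in(i,n-i]}y^i_{a,a^\vee}=2\pi.\label{trace}
\end{gather}
\end{proposition}

\begin{proof}
Each is an $\CO_F$-linear relation among minors of the matrix of chart coordinates.
By \eqref{generic}, the value of $y^i_{ab}$ at a general $\CF(x)$ is $2\pi x_ax_b/q_i(x)$, for all $a>i$ and $b>-i$.
These values satisfy the relations, so Corollary \ref{principle} applies.
\end{proof}

Suppose now that $n=2m$ and $m\in I$.
The shape of \eqref{generic-mod} amounts to linear relations among the chart coordinates: some of them vanish, and the others agree in pairs up to sign.
By Corollary \ref{principle}, $\CF_m$ therefore has a basis
\begin{equation}\label{universal-mod}
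\bff_b-z_b\bff_{1-m}\quad\bigl(b\in(1-m,m]\bigr),\qquad
\bfe_{m+1}+\sum_{b\in(1-m,m]}z_b\,\bfe_{b+n}
\end{equation}
with $z_b\in\fm$. Put $z_{1-m}=1$ and $z_{b+n}=\pi z_b$. For uniformity, we write
\[
y^m_{mb}:=z_b\in\fm\qquad(b>1-m).
\]
In particular, $y^m_{m,m+1}=\pi$.

\subsection{Relations from the naive model}
We need the other axioms only modulo $\fm^2$.

\begin{lemma}\label{transition}
Let $i<j$ be elements of $I$, and let $b>-i$.
\begin{enumerate}
\item If $2j<n$, then $y^i_{ab}\equiv y^j_{ab}\pmod{\fm^2}$ for all $a>j$.
\item If $2j=n$, then $y^i_{mb}\equiv y^m_{mb}\pmod{\fm^2}$, and $y^i_{ab}\in\fm^2$ for all $a>m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{shift}, the image of $\bfv^i_b$ in $\Lambda_{j,\CR}$ is
\[
\bfv=\bff_b-\sum_{c\in(i,j]}y^i_{cb}\,\bff_{1-c}+\sum_{a\in(j,j+n]}y^i_{ab}\,\bfe_a.
\]
It lies in $\CF_j$ by \texttt{LM2}.
We may assume $a\leq j+n$, since for larger $a$ the elements in question lie in $\pi\fm$.

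(i) An element of $\CF_j$ is determined by its $\bff$-component, so
$\bfv=\bfv^j_b-\sum_{c\in(i,j]}y^i_{cb}\bfv^j_{1-c}$.
Comparing coefficients of $\bfe_a$ gives
$y^i_{ab}=y^j_{ab}-\sum_{c\in(i,j]}y^i_{cb}\,y^j_{a,1-c}$.

(ii) By \eqref{universal-mod}, the linear form given on the basis \eqref{basis} by $\bff_d\mapsto z_d$ and $\bfe_a\mapsto0$ vanishes on $\CF_m$.
Applying it to $\bfv$ gives
\[
z_b=\sum_{c\in(i,m]}y^i_{cb}\,z_{1-c}\equiv y^i_{mb}\pmod{\fm^2}.
\]
Moreover, the $\bfe$-component of $\bfv$ is a multiple of the last vector in \eqref{universal-mod}.
Hence $y^i_{ab}=z_{a-n}\,y^i_{m+1,b}$, which lies in $\fm^2$ for $a>m+1$.
\end{proof}

Recall $\kappa$ from Definition \ref{def:T}.

\begin{lemma}\label{vanishing}
Let $i\in I$ with $2i<n$, and let $a>i$ and $b>-i$. If $\max(a,b)>n-\kappa$, then $y^i_{ab}\in\fm^2$.
\end{lemma}

\begin{proof}
Since $n-\kappa>\kappa\geq i$, we may assume by \eqref{sym} that $a>n-\kappa$.
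If $n/2\in I$, then $n-\kappa=m+1$ and Lemma \ref{transition}(ii) applies.

Otherwise $\kappa\in I$, and by Lemma \ref{transition}(i) we may assume $i=\kappa$.
Write $a=c+n$ with $c>-\kappa$. By \eqref{sym}, our element is
\[
y:=y^\kappa_{c+n,b}=y^\kappa_{b+n,c}.
\]
If $c>\kappa$ or $b>\kappa$, then $y\in\pi\fm$. So let $b,c\in(-\kappa,\kappa]$.
By \eqref{form}, we have $(\bff_b,\bff_c)=0$ and $(\bff_b,\bfe_d)=-\delta_{d,b+n}$ for $d\in(\kappa,\kappa+n]$, and similarly for $\bff_c$.
Now \eqref{isotropic} gives
\[
0=(\bfv^\kappa_b,\bfv^\kappa_c)\equiv-y^\kappa_{b+n,c}-y^\kappa_{c+n,b}=-2y\pmod{\fm^2}.\qedhere
\]
\end{proof}

\section{Flatness at the worst point}\label{local}
In this section we determine $\gr\CR=\bigoplus_{r\geq0}\fm^r/\fm^{r+1}$.

\subsection{Generators and relations}
Let $\preceq$ be the usual order on $J$, except that we interchange the two largest elements $m$ and $m+1$ when $n/2\in I$.
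Then \emph{all the sets $A_i$ and $B_i$ are upward closed for $\preceq$}.
Note also that $2i<n$ whenever $A_i$ has more than one element.

\begin{lemma}\label{generators}
For $i\in I$ and $(a,b)\in A_i\times B_i$, the class of $y^i_{ab}$ in $\fm/\fm^2$ depends only on the monomial $u_au_b$.
These classes span $\fm/\fm^2$.
\end{lemma}

\begin{proof}
If $a\prec b$, then $b\in A_i$, so $2i<n$ and $(b,a)\in A_i\times B_i$. In this case $y^i_{ab}=y^i_{ba}$ by \eqref{sym}.
We may therefore restrict to pairs with $a\succeq b$, and independence of $i$ follows from Lemma \ref{transition}.

The ideal $\fm$ is generated by $\pi$ and the chart coordinates.
By Lemma \ref{vanishing} and \eqref{universal-mod}, each chart coordinate lies in $\fm^2$ or is, up to sign, one of our elements.
Finally, $\pi$ is a linear combination of our elements: use \eqref{trace} with $i=\kappa$ if $n/2\notin I$, and $\pi=y^m_{m,m+1}$ otherwise.
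\end{proof}

Denote the class attached to the generator $u_au_b$ of $T_I$ by $[ab]=[ba]$.

\begin{proposition}\label{surjection}
There is a surjective homomorphism of graded $k$-algebras $T_I\to\gr\CR$ sending each generator $u_au_b$ to $[ab]$.
\end{proposition}

\begin{proof}
The monomials which are products of generators form a $k$-basis of $T_I$.
So it suffices to show that a product $[a_1b_1]\cdots[a_rb_r]$ in $\gr\CR$ depends only on the monomial $\mu=\prod_su_{a_s}u_{b_s}$.
Surjectivity then follows from Lemma \ref{generators}.

Let $b$ be the least and $c$ the greatest index occurring in $\mu$, for the order $\preceq$.
We claim that the product can be rewritten, without changing $\mu$, so that $[cb]$ is one of its factors.
Some factor has the form $[ab]$ with $a\succeq b$. As in the preceding proof, $(a,b)\in A_i\times B_i$ for some $i$.
If $a=c$, we are done.
Otherwise $c$ occurs in another factor $[cd]$.
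Since $c\succ a$ and $d\succeq b$, we have $c\in A_i$, $d\in B_i$ and $2i<n$. Hence \eqref{minor} gives
\[
[ab]\,[cd]=[cb]\,[ad],
\]
which proves the claim. We conclude by induction on $r$, applied to $\mu/(u_cu_b)$.
\end{proof}

\subsection{Proof of Theorem \ref{cone}}
Let $\CR^\loc$ be the local ring of $M_I^\loc$ at $*$. It is a quotient of $\CR$, so we have surjections
\[
T_I\twoheadrightarrow\gr\CR\twoheadrightarrow\gr\CR^\loc.
\]
The ring $T_I$ is a finitely generated subalgebra of a polynomial ring in $n$ variables.
It is thus a domain of dimension at most $n$, and each of its proper quotients has dimension less than $n$.
On the other hand, $\dim\gr\CR^\loc=\dim\CR^\loc=n$ by \cite[Theorem 13.9]{Mat}.
Hence both surjections are isomorphisms.

By Krull's intersection theorem, a nonzero element of $\ker(\CR\to\CR^\loc)$ would have a nonzero initial form, lying in the kernel of $\gr\CR\to\gr\CR^\loc$.
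Therefore $\CR=\CR^\loc$.\qed

\begin{remark}
It matters that we use the total space and not the special fiber.
For $n=3$ and $I=\{0,1\}$, we have $T_I=k[u_0u_2,\,u_1^2,\,u_1u_2,\,u_2^2]$, and the initial form of $\pi$ is $u_2^2/2$.
The tangent cone of the special fiber is then given by $T_I/(u_2^2)$, which is not reduced.
\end{remark}

\section{Flatness of the strengthened spin model}\label{global}
The formation of $M_I'$ and of $M_I^\loc$ commutes with replacing $F_0$ by the completion of its maximal unramified extension, because intersections of submodules and scheme-theoretic closures commute with flat base change.
This base change is faithfully flat, so we may assume from now on that $k$ is algebraically closed.

\subsection{Reduction to the worst point}
Let $\Gamma$ be the group of unitary automorphisms of $(F^n,\phi)$ which stabilize every $\Lambda_i$.
It preserves \texttt{LM1}--\texttt{LM5}, so it acts on $M_I^\loc$ and permutes the spaces $\CF(x)$.
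By Lemma \ref{span} it preserves $W^{n-1,1}_{-1}$, so it also acts on $M_I'$.

\begin{proposition}\label{fixed}
Every nonempty closed $\Gamma$-stable subset $Z\subset M_I'$ contains $*$.
\end{proposition}

\begin{proof}
\textbf{Step 1: a fixed point.}
For integers $d<c$, consider the skew-hermitian endomorphism $\nu=\nu_{d,c}$ of $F^n$ given by
\[
\nu(v)=\phi(e_{c^\vee},v)\,e_d-\phi(e_d,v)\,e_{c^\vee}
=\ve_cv_c\,e_d-\ve_{d^\vee}v_{d^\vee}\,e_{c^\vee}.
\]
It sends each $e_a$ to an integer multiple of $e_{a-(c-d)}$. Furthermore,
\begin{equation}\label{lowering}
\nu(e_c)\in\{\pm e_d,\pm2e_d\}\qquad\text{unless }c+d\equiv n+1\pmod{2n}.
\end{equation}
Indeed, the coefficient of $e_d$ is $\ve_c$ if $c\not\equiv d^\vee\pmod n$, and is $\ve_c-\ve_{d^\vee}$ otherwise.

Since $\nu\Lambda_i\subset\Lambda_{i-1}$ for all $i$, the Cayley transforms $(1+\lambda\nu)(1-\lambda\nu)^{-1}$ with $\lambda\in\CO_{F_0}$ belong to $\Gamma$.
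On $\Lambda_{i,k}$ they act by the finite sums
\[
1+2\lambda\nu+2\lambda^2\nu^2+\cdots,
\]
which are unitriangular in the basis $e_a$, $a\in(i-n,i+n]$.
Let $G\subset\prod_{i\in I}\GL(\Lambda_{i,k})$ be the subgroup they generate, for all $\lambda$ and all $d<c$.
It is solvable. Being generated by images of affine lines through the identity, it is also closed and connected \cite[Proposition 2.2]{Bor}.

As $M_I'$ is projective over $\CO_F$, the special fiber of $Z$ is nonempty and projective. It is stable under $G$.
Borel's theorem \cite[Theorem 10.4]{Bor} states that a connected solvable linear algebraic group acting on a nonempty complete variety has a fixed point.
Let $(\CF_i)\in Z(k)$ be fixed by $G$.
Taking the coefficient of $\lambda$ above, we see that each $\CF_i$ is stable under all $\nu_{d,c}$.

\smallskip\noindent
\textbf{Step 2: the fixed point is $*$.}
Fix $i\in I$. All indices below are taken in $(i-n,i+n]$.
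The \emph{leading index} of a nonzero vector of $\Lambda_{i,k}$ is the largest $a$ such that $e_a$ occurs in it.
Let $S$ be the set of leading indices of vectors in $\CF_i$; it has $n$ elements.
Call $(d,c)$ an \emph{inversion} if $d<c$, $d\notin S$ and $c\in S$.
If there is no inversion, then $S=(i-n,i]$.

Suppose that $(d,c)$ is an inversion. Then $c+d\equiv n+1\pmod{2n}$.
Otherwise, by \eqref{lowering}, $\nu_{d,c}$ would take a vector of $\CF_i$ with leading index $c$ to one with leading index $d$.
Our indices are distinct modulo $2n$, so each of $c$ and $d$ belongs to only one inversion.
Thus every index $a<c$ other than $d$ lies in $S$, and no index $a>d$ other than $c$ does.
This forces $c=d+1$ and $S=(i-n,d-1]\cup\{d+1\}$.
Since $\#S=n$, we get $d=i$, and the congruence then gives $2i=n$.

If $2i<n$, there is therefore no inversion, and $\CF_i=\CF_i^*$ by \eqref{worst}.
If $2i=n$, then in either case
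\[
\CF_m=\Span_k(e_{1-m},\dots,e_{m-1},\ \alpha e_m+\gamma e_{m+1})
\]
for some $(\alpha,\gamma)\neq(0,0)$, and \eqref{isotropic} gives $2\alpha\gamma=0$.
Every $\CF(x)$ contains the nonzero vector $\bfx_m$, which is a combination of the $\bfe_a$ in \eqref{basis}.
Hence the Pl\"ucker coordinate belonging to $\bigwedge_{b\in(-m,m]}\bff_b$ vanishes on every $\CF(x)$.
By Corollary \ref{principle} it vanishes on $\CF_m$, which rules out $\gamma=0$.
So $\alpha=0$ and $\CF_m=\CF_m^*$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The support of the ideal sheaf of $M_I^\loc$ in $M_I'$ is closed and $\Gamma$-stable.
It does not contain $*$ by Theorem \ref{cone}, so it is empty by Proposition \ref{fixed}.
Hence both inclusions in \eqref{intro:chain} are equalities.\qed

\section{Consequences}\label{cons}

\subsection{Singularities of the local model}
The next statement is known from general results on local models \cite{PZ13,HR22}, and is proved directly for strongly non-special vertices in \cite{Luo24}.
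Theorem \ref{cone} gives a direct proof at every level.

\begin{corollary}
The scheme $M_I^\loc$ is normal and Cohen--Macaulay.
\end{corollary}

\begin{proof}
Write $I=\{i_0<\dots<i_r\}$. Put $C_0=J\setminus A_{i_0}$, and $C_l=J\setminus B_{i_{l-1}}$ for $1\leq l\leq r$.
We claim that a monomial $\prod_au_a^{\mu_a}$ of even degree lies in $T_I$ if and only if
\begin{equation}\label{inequalities}
\sum_{a\in C_l}\mu_a\leq\sum_{a\in A_{i_l}}\mu_a\qquad(0\leq l\leq r).
\end{equation}
The generators satisfy these inequalities, because
$A_{i_r}\subset\dots\subset A_{i_0}\subset B_{i_0}\subset\dots\subset B_{i_r}=J$.

Conversely, assume \eqref{inequalities}, and list the indices of the monomial as $c_1\preceq\dots\preceq c_{2d}$.
For $t\leq d$, put $b=c_t$ and $a=c_{2d+1-t}$.
If $b\in A_{i_0}$, then $(a,b)\in A_{i_0}\times B_{i_0}$.
Otherwise, let $l$ be minimal with $b\in B_{i_l}$. Then $c_1,\dots,c_t\in C_l$, so $a\in A_{i_l}$ by \eqref{inequalities}.
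In both cases $u_au_b$ is a generator, and the claim follows.

Thus $T_I$ is the algebra of the monoid of lattice points in a rational polyhedral cone.
Such an algebra is normal, and it is Cohen--Macaulay by Hochster's theorem \cite{Ho72}.
Both properties pass from $\gr\CR$ to $\CR$ \cite[\S4.5]{BH}.
As $\CO_F$ is excellent, the locus in $M_I^\loc$ where either property fails is closed.
It is $\Gamma$-stable and does not contain $*$, so it is empty by Proposition \ref{fixed}.
Finally, both properties descend along the base change made in Section \ref{global}.
\end{proof}

\end{document}
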